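\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\sz}{\mathfrak{s}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Lmin}{L_{\min}}
\newcommand{\Lmed}{L_{\mathrm{med}}}
\newcommand{\Lmax}{L_{\max}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[GWP in $L^2$ for ZK on a bounded background]{Global well-posedness in $L^2$ for the Zakharov-Kuznetsov equation on the background of a bounded function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the two-dimensional Zakharov-Kuznetsov equation on the background of a bounded function $\Psi(t,x,y)$ is globally well-posed in $H^s(\R^2)$ for every $s\geq0$. The previous theory required $s\geq1$. In particular, kinks and periodic waves may be perturbed by arbitrary $L^2$ functions. The flow is locally Lipschitz for $s>1/2$, and this threshold is sharp: on a suitable superposition of line solitons it is not uniformly continuous for $0\leq s\leq1/2$, and it is not $C^2$ for any $s\leq 1/2$.
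\end{abstract}

\maketitle

\section{Introduction}

\subsection{The classical model}
This paper concerns the Zakharov-Kuznetsov (ZK) equation
\begin{equation}\label{zk}
\partial_tv+\partial_x\Delta v+\tfrac12\partial_x(v^2)=0,\qquad (x,y)\in\R^2,
\end{equation}
for a real-valued $v$, which models ion-acoustic waves in a magnetized plasma \cite{ZK}. The flow conserves the mass $\int v^2$, but many distinguished solutions have infinite mass. Functions of $y$ alone are stationary solutions, and KdV cnoidal waves are $y$-independent solutions. For each unit vector $\bm$ and each $c>0$ there is also the line soliton
\begin{equation}\label{soliton}
Q_c\big(\bm\cdot(x-ct,y)\big),\qquad Q_c(Y)=3c\operatorname{sech}^2(\sqrt c\,Y/2).
\end{equation}

\subsection{Model in the background of a bounded function}
To study localized perturbations of such objects, Palacios \cite{Pa} writes $v=\Psi+u$, where $\Psi$ is a given bounded function. Then
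\begin{equation}\label{eq}
\partial_tu+\partial_x\Delta u+\partial_x\big(\Psi u+\tfrac12u^2\big)=F,\qquad u(0)=u_0\in H^s(\R^2),
\end{equation}
where $F=-\big(\partial_t\Psi+\partial_x\Delta\Psi+\frac12\partial_x(\Psi^2)\big)$ vanishes if $\Psi$ solves \eqref{zk}.

\medskip
\textbf{Hypotheses on the background function:} Given $s\geq0$, we assume that
\begin{equation}\label{hyp}
\Psi\in L^\infty_{\rm loc}(\R,W^{r,\infty}(\R^2))\ \text{ for some }r>s+1,\qquad F\in L^2_{\rm loc}(\R,H^s(\R^2)).
\end{equation}
The hypotheses of \cite{Pa} are $\Psi\in L^\infty_tW^{4^+,\infty}$ and $F\in L^\infty_tH^{3^+}$. They imply \eqref{hyp} for all $0\le s\le 3$.

\subsection{Main results}
We work with $t\geq0$. Negative times follow from the symmetry $(t,x,y)\mapsto(-t,-x,-y)$. The classes $S^\sigma(T)$ are defined in Section \ref{sec:prelim}.

\begin{thm}[Local well-posedness]\label{LWP}
Let $s\geq0$ and assume \eqref{hyp}. For every $B>0$ there is $T=T(s,r,B)\in(0,1]$ with the following properties. If $u_0\in H^s(\R^2)$ and
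\begin{equation}\label{B}
\|u_0\|_{L^2}+\|\Psi\|_{L^\infty([0,1],W^{r,\infty})}+\|F\|_{L^2([0,1],L^2)}\leq B,
\end{equation}
then \eqref{eq} has a solution $u\in C([0,T],H^s)\cap S^s(T)$, which is unique in $C([0,T],L^2)\cap S^0(T)$. The map $u_0\mapsto u$ is continuous from $H^s$ into $C([0,T],H^s)$, and two such solutions satisfy
\begin{equation}\label{weaklip}
\|u-u'\|_{L^\infty_TH^{-1/2}}\leq C(B)\|u_0-u_0'\|_{H^{-1/2}}.
\end{equation}
If $s>1/2$, the map is Lipschitz on bounded subsets of $H^s$.
\end{thm}

\begin{thm}[Global well-posedness]\label{GWP}
For every $s\geq0$ the solution extends to $u\in C([0,\infty),H^s)$. The continuity and Lipschitz properties in Theorem \ref{LWP} hold on every bounded time interval.
\end{thm}

When $\Psi=0$, Kinoshita \cite{Ki} solved \eqref{eq} by a contraction argument for all $s>-1/4$. The next result shows that this does not extend to bounded backgrounds, and that the Lipschitz range in Theorem \ref{LWP} is exact. We write $\Phi_t(u_0)=u(t)$.

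\begin{thm}[Failure of uniform continuity]\label{ILL}
There is a sum of line solitons $\Psi$, with $\Psi\in L^\infty(\R,W^{l,\infty})$ and $F\in L^\infty(\R,H^l)$ for all $l$, such that the following holds for every $t\in(0,1]$.
\begin{enumerate}
\item If $0\le s\le 1/2$, then $\Phi_t:H^s\to H^s$ is not uniformly continuous on any ball centered at the origin.
\item If $s\le1/2$, then $\Phi_t|_{H^\infty}$ has no $C^2$ extension from a neighborhood of $0$ in $H^s$ into $H^s$.
\end{enumerate}
\end{thm}

\begin{rem}
We do not decide whether a merely continuous flow exists for general $\Psi$ and some $s<0$. By Theorem \ref{ILL}, such a flow could not be obtained by Picard iteration.
\end{rem}

Here are the main ideas. As in \cite{Pa}, the term $\Psi\partial_xu$ is perturbative at frequency $N$ for times of order $1/N$. On such an interval we bound the interaction $\int\partial_xu_1\,u_2u_3$ of three waves of frequency $N$ by $N^{-1/2}$ times their $L^2$ sizes. Summing over the $N$ intervals would cost half a derivative. To recover it, we also cut space into strips of width $N$. Let $n_j$ be the size of $u_j$ on one of the resulting space-time boxes. Two of the three waves, say $u_1$ and $u_2$, have velocities that differ by about $N^2$, so any two of their pieces meet only once. An interaction Morawetz identity, which is insensitive to $\Psi$, turns this into the bound $\sum n_1^2n_2^2\lesssim1$. Hence
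\[
N^{-1/2}\sum n_1n_2n_3\leq N^{-1/2}\Big(\sum n_1^2n_2^2\Big)^{1/2}\Big(\sum n_3^2\Big)^{1/2}\lesssim1 .
\]
There is no room to spare at $s=0$, so even logarithmic losses must be avoided. For Theorem \ref{ILL} we use oblique line solitons as narrow waveguides for high frequencies.

\subsection{Previous results}
For $\Psi=0$, well-posedness was proved by Faminskii \cite{Fa} in $H^1$, by Linares and Pastor \cite{LP} for $s>3/4$, by Gr\"unrock and Herr \cite{GH} and Molinet and Pilod \cite{MP} for $s>1/2$, and by Kinoshita \cite{Ki} for $s>-1/4$. Linares, Pastor and Saut \cite{LPS} treated the background of a KdV soliton. For general backgrounds, the best result known to us is that of Palacios \cite{Pa}: local well-posedness for $s\in[1,2]$ and global well-posedness in $H^1$.

Frequency dependent time localization comes from Ionescu, Kenig and Tataru \cite{IKT}. Interaction Morawetz identities go back to \cite{CKSTT,PV}, and their use to obtain transversal bilinear bounds for quasilinear flows is due to Ifrim and Tataru \cite{IT}. Proposition \ref{short} is a scale-invariant form of Kinoshita's estimates \cite{Ki}, with explicit dependence on the ratio of the frequencies. We prove it by a doubling argument of the kind used in \cite{Ta} and, for the nonlinear Loomis-Whitney inequality, in \cite{KS}. The phase shift behind Theorem \ref{ILL} is modelled on the work of Koch and Tzvetkov \cite{KT} on the Benjamin-Ono equation.

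\subsection{Organization of this paper}
Section \ref{sec:prelim} introduces the function spaces. Sections \ref{sec:short} and \ref{sec:long} contain the multilinear estimates on short and long time intervals, and Section \ref{sec:energy} the energy estimates. The three theorems are proved in Sections \ref{sec:lwp}, \ref{sec:gwp} and \ref{sec:ill}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notations}
We write $z=(x,y)$, $\zeta=(\xi,\eta)$, $\omega(\zeta)=\xi^3+\xi\eta^2$ and $U(t)=e^{-t\partial_x\Delta}=e^{it\omega(D)}$. The \emph{spectrum} of a function is the support of its Fourier transform in $z$. Following \cite{GH}, set
\[
x_\pm=2^{-2/3}(x\pm\sqrt3y),\qquad \partial_\pm=2^{-1/3}(\partial_x\pm\partial_y/\sqrt3),\qquad\xi_\pm=2^{-1/3}(\xi\pm\eta/\sqrt3).
\]
Then $\partial_\pm$ are the partial derivatives in the coordinates $(x_+,x_-)$, and $\partial_x\Delta=\partial_+^3+\partial_-^3$. The reflection $y\mapsto-y$ exchanges the two signs.

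The frequencies $K,M,N\geq1$ are dyadic. We put $\mathcal A_N=\{N/2\le|\zeta|\le2N\}$ and $\widetilde{\mathcal A}_N=\{N/4\le|\zeta|\le4N\}$, with no lower bound if $N=1$. The Littlewood-Paley projection $P_N$ has symbol supported in $\mathcal A_N$, and $\widetilde P_N=\sum_{N/8\le K\le8N}P_K$. For frequencies, $M\ll N$ means $M\le N/C_0$, where $C_0$ is a large absolute dyadic constant. Always $0<T\le1$, and implicit constants may depend on a bound for $\|\Psi\|_{L^\infty_TW^{1,\infty}}$.

We use two known estimates. If $\widehat g_j$ is supported in $|\tau-\omega(\zeta)|\le L_j$, then
\begin{align}
\|g_1\|_{L^4(\R^3)}&\lesssim L_1^{5/12}\|g_1\|_{L^2},\label{L4}\\
\|g_1g_2\|_{L^2(\R^3)}&\lesssim N_1^{-1}N_2^{1/2}(L_1L_2)^{1/2}\|g_1\|_{L^2}\|g_2\|_{L^2}.\label{bil}
\end{align}
The first follows from the Strichartz bound $\|U(t)f\|_{L^5(\R^3)}\lesssim\|f\|_{L^2}$ of \cite{LP} and H\"older's inequality. The second holds if $g_j$ has spectrum in $\widetilde{\mathcal A}_{N_j}$ and $N_2\le2^{-8}N_1$, see \cite[Section 3]{MP}.

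\subsection{Function spaces}
Fix $b=\frac12-\frac1{400}$ and $\beta=1-b$. Define
\[
\|g\|_{X^\gamma_N}=N^{1/2}\big\|\langle(\tau-\omega)/N\rangle^\gamma\widehat g\big\|_{L^2(\R^3)},\qquad \|f\|_{Y_N}=N^{-1}\|f\|_{X_N^{-b}}.
\]
Thus $Y_N$ is the dual of $X^b_N$, and $\|f\|_{Y_N}\lesssim N^{-1/2}\|f\|_{L^2}$.

Let $\mathcal W_N$ be the set of real weights $W(t,z)$ with spectrum in $|\zeta|\le(100N)^{-1}$ and $\|W\|_{L^\infty}+N^{-1}\|\partial_tW\|_{L^\infty}\le1$. Bernstein's inequality gives $|\nabla^kW|\lesssim N^{-k}$. Let $\mathcal M_N$ be the set of Fourier multipliers $A$ that preserve real functions and whose symbol is supported in $\mathcal A_N$, with derivatives of order $k\le4$ bounded by $N^{-k}$. Their kernels satisfy $\int\langle Nh\rangle|k_A(h)|\,dh\lesssim1$.

Put $\mathcal L_N=\partial_t+\partial_x\Delta+(P_{\le N}\Psi)\partial_x$. For real $g\in H^1([0,T],L^2)$ with spectrum in $\mathcal A_N$, set
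\begin{equation}\label{norm}
\tn{g}_N^2=\|g\|^2_{L^\infty_TL^2}+\|\one_{[0,T]}\mathcal L_Ng\|_{Y_N}^2+\sup_{W\in\mathcal W_N,\ t\le T}\Big|\int_0^t\!\!\int Wg\,\mathcal L_Ng\Big|.
\end{equation}
We call the last term the \emph{flux}. Finally, let
\[
[v]_N=\sup_{A\in\mathcal M_N}\tn{Av}_N,\qquad \|v\|_{S^\sigma(T)}^2=\sum_NN^{2\sigma}[v]_N^2,
\]
and let $S^\sigma(T)$ be the class of $v$ for which this sum is finite. Clearly $\|v\|_{L^\infty_TH^\sigma}\lesssim\|v\|_{S^\sigma(T)}$. These quantities are homogeneous, but we do not claim that they are norms. If $u\in C([0,T],L^2)$ solves \eqref{eq} in the sense of distributions, then each $[u]_N$ is finite, by Bernstein's inequality.

\subsection{Properties of the function spaces}
Let $\mathcal I_N$ be the family of intervals $[k/N,(k+1)/N)$, $k\in\mathbb Z$. For $J\in\mathcal I_N$, let $\vartheta_J$ be a rescaled translate of a fixed bump function, equal to $1$ on $J$ and supported in $3J$. Fix a real Schwartz function $\chi$ with $\int\chi^3=1$ and $\operatorname{supp}\widehat\chi\subset[-10^{-3},10^{-3}]$. Given a length $\rho$ and $a\in\R$, put
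\[
\chi_a=\chi\big((x_+-a)/\rho\big),\qquad w_a=\big\langle(x_+-a)/\rho\big\rangle^{-1}.
\]

\begin{lem}\label{basic}
Let $g$ have spectrum in $|\zeta|\le4N$, and let $\rho\geq N$.
\begin{enumerate}
\item[a.] If $W\in\mathcal W_N$, then $\|Wg\|_{X^b_N}\lesssim\|g\|_{X_N^b}$.
\item[b.] For $\gamma=\pm b$,
\[
\sup_{J,a}\|\vartheta_J\chi_ag\|^2_{X^\gamma_N}+\sum_{J\in\mathcal I_N}\int\|\vartheta_J\chi_ag\|^2_{X^\gamma_N}\frac{da}\rho\lesssim\|g\|^2_{X^\gamma_N}.
\]
\item[c.] Indicators of time intervals are uniformly bounded multipliers on $X_N^{\pm b}$. If $K\ge N$ and $|I|\le1/K$, then $\|\one_Ig\|_{X^b_K}\lesssim(K/N)^{1/400}\|g\|_{X^b_N}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $\|[\partial_t+\partial_x\Delta,W]g\|_{L^2}\lesssim N\|g\|_{L^2}$, the bound holds in $X^1_N$. It is trivial in $X^0_N$, and we interpolate.

(b) Multiplication by $e^{ikx_+/\rho}$ with $|k|\le1$ changes $\tau-\omega$ by $O(N)$, so it is bounded in $X_N^\gamma$. Fourier inversion and Plancherel's theorem in $a$ then handle $\chi_a$. The map $g\mapsto G=U(-t)g$ identifies $X_N^\gamma$ with a rescaled $H^\gamma(\R,L^2)$. The sum over $J$ is the usual localization property of this space.

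(c) As $0<b<1/2$, indicators of intervals are multipliers on $H^{\pm b}$ and $\dot H^b$, and $\|\one_IG\|_{L^2}\lesssim|I|^b\|G\|_{\dot H^b}$ by the Sobolev inequality. Hence $\|\one_Ig\|_{X_K^b}\lesssim K^{1/2-b}\|G\|_{\dot H^b}\lesssim(K/N)^{1/2-b}\|g\|_{X_N^b}$.
\end{proof}

By (c), restriction to a subinterval of $[0,T]$ increases $[v]_N$ by at most a constant factor. The next lemma controls local Bourgain norms by local masses.

\begin{lem}\label{local}
Every $g$ as in \eqref{norm} has an extension $\tilde g$ to $t\in\R$, with spectrum in $\mathcal A_N$, such that for $\rho\ge N$ and $J\in\mathcal I_N$,
\begin{equation}\label{mue}
\|\vartheta_J\chi_a\tilde g\|^2_{X_N^\beta}\lesssim\mu(J,a)+e(J,a),\qquad\mu(J,a)=N\int_{3J\cap[0,T]}\int w_a^2g^2,
\end{equation}
where $\sup e+\sum_J\int e(J,a)\frac{da}{\rho}\lesssim\tn g_N^2$. Moreover,
\begin{equation}\label{crude}
[v-v']_N\lesssim N^{1/4}\big([v]_N+[v']_N\big).
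\end{equation}
\end{lem}

\begin{proof}
Let $\tilde g=e^{Nt}U(t)g(0)$ for $t<0$, and $\tilde g=e^{-N(t-T)}U(t-T)g(T)$ for $t>T$. Then
\[
(\partial_t+\partial_x\Delta)\tilde g=\one_{[0,T]}\big(\mathcal L_Ng-(P_{\le N}\Psi)\partial_xg\big)+N(\one_{t<0}-\one_{t>T})\tilde g.
\]
Since $\beta=1-b$, every $h$ satisfies
\begin{equation}\label{elliptic}
\|h\|_{X_N^\beta}\lesssim N^{1/2}\|h\|_{L^2}+\|(\partial_t+\partial_x\Delta)h\|_{Y_N}.
\end{equation}
Take $h=\vartheta_J\chi_a\tilde g$. The weighted Bernstein inequality $\|w_a\nabla^k\tilde g\|_{L^2}\lesssim N^k\|w_a\tilde g\|_{L^2}$ and $\rho\ge N$ show that $(\partial_t+\partial_x\Delta)h$ equals $\vartheta_J\chi_a\one_{[0,T]}\mathcal L_Ng$, up to an error of $L^2$ norm $O(N\|\one_{3J}w_a\tilde g\|_{L^2})$. So \eqref{mue} holds with
\[
e(J,a)=N\int_{3J\setminus[0,T]}\int w_a^2\tilde g^2+\|\vartheta_J\chi_a\one_{[0,T]}\mathcal L_Ng\|^2_{Y_N}.
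\]
Lemma \ref{basic}(b) gives the bounds on $e$.

Now take $h=\tilde g$ in \eqref{elliptic}. By duality and Lemma \ref{basic}(a),(c), the flux is bounded by $CN^{1/2}$ times the sum of the first two terms in \eqref{norm}. These are squares of seminorms, and \eqref{crude} follows.
\end{proof}

\section{Short time trilinear estimates}\label{sec:short}

The main result of this section involves only the free equation.

\begin{prop}\label{short}
Let $g_j$ have spectrum in $\widetilde{\mathcal A}_{N_j}$, and put $N=\max N_j$, $M=\min N_j$. Then
\[
\Big|\int_{\R^3}\partial_xg_1\,g_2\,g_3\Big|\lesssim N_1N^{-3/2}\Big(\frac NM\Big)^{1/3}\prod_{j=1}^3\|g_j\|_{X^b_N}.
\]
\end{prop}

The proof needs three lemmas. To include the case where all the $\xi_j$ are small, we consider the symbols $\omega_\epsilon=\epsilon^2\xi^3+\xi\eta^2$ for $0\le\epsilon\le1$. A triple of frequencies with $\zeta_1+\zeta_2+\zeta_3=0$ is \emph{normalized} if
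\[
\max|\xi_j|\sim1,\qquad\epsilon+\max|\eta_j|\sim1,
\]
with arbitrary but fixed constants. Set $\Omega=\sum\omega_\epsilon(\zeta_j)$ and
\[
q_a(\zeta)=\omega_\epsilon(a)+\omega_\epsilon(\zeta)-\omega_\epsilon(a+\zeta).
\]
This is a quadratic polynomial in $\zeta$ with Hessian $-\omega_\epsilon''(a)$, and $\Omega=q_{\zeta_i}(\zeta_k)$ for $i\ne k$.

\begin{lem}\label{geometry}
There is $c>0$, independent of $\epsilon$, such that every normalized triple with $\nu=\min|\zeta_j|>0$ has one of the following properties. Either $|\Omega|\ge c\nu$, or for some permutation $(i,j,k)$ the vector field $Z=\nabla^\perp q_{\zeta_i}\cdot\nabla$ satisfies
\[
|\nabla q_{\zeta_i}|\ge c\quad\text{and}\quad|Zq_{\zeta_j}|+|Z^2q_{\zeta_j}|\ge c\nu\qquad\text{at the point }\zeta_k.
\]
\end{lem}

\begin{proof}
Otherwise there is a sequence of counterexamples with $c\to0$. We may assume that $|\zeta_1|=\nu$, that $\epsilon$ and the $\zeta_j$ converge, and that $\zeta_1/\nu\to\kappa$. In this proof $\omega$ denotes the limit symbol. By the normalization, if the limit triple spans a line $\R\zeta$, then $\omega(\zeta)\neq0$. We shall use that an integral curve $\gamma$ of $\nabla^\perp p$ satisfies
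\begin{equation}\label{curve}
\nabla p\cdot\ddot\gamma=-p''(\dot\gamma,\dot\gamma),\qquad(q\circ\gamma)''=q''(\dot\gamma,\dot\gamma)+\nabla q\cdot\ddot\gamma.
\end{equation}

\textbf{Case 1: $\nu\not\to0$.} In the limit $\Omega=0$, and $Zq_{\zeta_j}=Z^2q_{\zeta_j}=0$ at $\zeta_k$ for every permutation. Indeed, this is automatic when $Z$ vanishes at $\zeta_k$. Let $\sv_j=\nabla\omega(\zeta_j)$, so that $\nabla q_{\zeta_i}(\zeta_k)=\sv_k-\sv_j$.

The $\sv_j$ are not all equal. If they were, then for each sign the three numbers $\sqrt3\epsilon\xi_j\pm\eta_j$ would have the same modulus and sum zero. They would vanish, contrary to the normalization.

The condition $Zq_{\zeta_j}=0$ says that the $\sv_j$ lie on a line. Write $\sv_j=\sv_0+s_jn^\perp$ with $|n|=1$, and put $H_j=\omega''(\zeta_j)(n,n)$. Then $H_1+H_2+H_3=0$, and \eqref{curve} gives
\[
Z^2q_{\zeta_j}(\zeta_k)=(s_k-s_j)\big[(s_k-s_i)H_i-(s_k-s_j)H_j\big].
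\]
Since $i$ and $j$ may be exchanged and the $s_j$ are not all equal, the bracket vanishes for every permutation. With $d_1=s_2-s_3$, $d_2=s_3-s_1$, $d_3=s_1-s_2$, this reads $d_iH_j+d_jH_i=0$ for $i\ne j$. Summing over $j\neq i$ gives $d_iH_i=0$. At least two of the $d_i$ are nonzero, so all the $H_j$ vanish.

Thus each $\zeta_j$ lies in the kernel of the linear form
\[
\zeta\mapsto\omega''(\zeta)(n,n)=(6\epsilon^2n_1^2+2n_2^2)\xi+4n_1n_2\eta.
\]
This form is zero only if $\epsilon=n_2=0$. In that case $\eta_j^2=|n\cdot\sv_j|$ is independent of $j$, so all $\eta_j=0$, which is excluded. Hence $\zeta_j=t_j\zeta$ with $t_j\neq0$, and $\Omega=3t_1t_2t_3\,\omega(\zeta)\ne0$, a contradiction.

\textbf{Case 2: $\nu\to0$.} Now $\zeta_3\to\zeta$ and $\zeta_2\to-\zeta$, with $\omega(\zeta)\ne0$. Take $(i,j,k)=(2,1,3)$. The limit $p$ of $q_{\zeta_2}$ has the same gradient and Hessian as $\omega$ at $\zeta$, and $\nabla\omega(\zeta)\neq0$ by Euler's identity. Also $\nu^{-1}q_{\zeta_1}\to q=-\kappa\cdot\nabla\omega$. Therefore $q=Zq=Z^2q=0$ at $\zeta$.

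The first condition says that $\dot\gamma$ is a nonzero multiple of $\kappa$. The second gives $\omega''(\zeta)(\kappa,\kappa)=0$. By \eqref{curve}, $\ddot\gamma$ is then parallel to $\kappa$, and the third condition gives $\omega'''(\kappa,\kappa,\kappa)=0$. So $\omega=\xi(\epsilon^2\xi^2+\eta^2)$ is a nonzero constant on the line $\zeta+\R\kappa$. Both factors must be constant there, which forces $\kappa=0$, a contradiction.
\end{proof}

\begin{lem}\label{doubling}
Let $Q_1,Q_2,Q_3$ be squares of side $c_0\nu$, with $c_0$ small, whose product contains a normalized triple with $\min|\zeta_j|\sim\nu$. Then either $|\Omega|\gtrsim\nu$ for all triples in the product with sum zero, or
\begin{equation}\label{sublevel}
\int_{\zeta_1+\zeta_2+\zeta_3=0}\one_{|\Omega-\lambda|\le\delta}\prod_jh_j(\zeta_j)\lesssim\nu^{-1/4}\delta^{3/4}\prod_j\|h_j\|_{L^2}
\end{equation}
for all $\lambda\in\R$, $\delta>0$ and $h_j\ge0$ supported in $Q_j$.
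\end{lem}

\begin{proof}
The quantities in Lemma \ref{geometry} are Lipschitz functions of the frequencies, so its inequalities survive perturbations of size $c_0\nu$. Suppose that the second alternative holds, with permutation $(i,j,k)$. Apply Cauchy-Schwarz in $\zeta=\zeta_k$. Parametrize one copy of the inner integral by $a=\zeta_i$ and the other by $a'=\zeta_j$. The square of the left side of \eqref{sublevel} is then at most
\[
\|h_k\|_{L^2}^2\int_Eh_i(a)h_j(a')\,h_i(-\zeta-a')h_j(-\zeta-a)\,d\zeta\,da\,da',
\]
where $E=\{\zeta\in Q_k,\ |q_a(\zeta)-\lambda|\le\delta,\ |q_{a'}(\zeta)-\lambda|\le\delta\}$. The involution $(a,a')\mapsto(-\zeta-a',-\zeta-a)$ preserves $E$ and the measure. Hence the integral is at most $\int_Eh_i(a)^2h_j(a')^2$.

It remains to show that for fixed $a\in Q_i$ and $a'\in Q_j$ the section of $E$ has area $O(\nu^{-1/2}\delta^{3/2})$. Each level set of $q_a$ in $Q_k$ consists of $O(1)$ arcs of a conic. Parametrize them by the flow time $\theta$ of $\nabla^\perp q_a$, which ranges over intervals of length $O(1)$. The area element is $dq_a\,d\theta$. Along each arc, either the first or the second derivative of $q_{a'}$ is $\gtrsim\nu$ in modulus throughout. So $|q_{a'}-\lambda|\le\delta$ holds on a set of $\theta$ of measure $O((\delta/\nu)^{1/2})$. Integration in $q_a$ gives the claim.
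\end{proof}

We return to $\omega=\omega_1$. For dyadic $\epsilon\le1$ and $\nu\lesssim1$, let $\mathcal R_{\epsilon,\nu}$ be the set of triples with
\[
\max|\zeta_j|\sim1,\qquad\max|\xi_j|\sim\epsilon,\qquad\min|(\xi_j/\epsilon,\eta_j)|\sim\nu.
\]

\begin{lem}\label{modulation}
Let $f_j\ge0$ be unit vectors of $L^2(\R^3)$ supported in $|\tau-\omega|\le L_j$, where $L_j>0$. Let $\Lambda$ be the integral of $\prod f_j(\tau_j,\zeta_j)$ over $\sum(\tau_j,\zeta_j)=0$, restricted to $\mathcal R_{\epsilon,\nu}$. With $\varrho=\epsilon\nu$,
\begin{align}
\Lambda&\lesssim\varrho^{-1/4}\Lmin^{1/2}\Lmed^{1/4}\Lmax^{1/2},\label{U}\\
\Lambda&\lesssim\varrho^{-9/4}(L_1L_2L_3)^{5/12}.\label{L}
\end{align}
\end{lem}

\begin{proof}
Relabel so that $L_1\le L_2\le L_3$.

\textbf{Proof of \eqref{U}.} The substitution $(\tau,\xi)\to(\epsilon\tau,\epsilon\xi)$ replaces $\omega$ by $\omega_\epsilon$ and $L_j$ by $L_j/\epsilon$, and produces a factor $\epsilon$. So it suffices to prove $\Lambda\lesssim\nu^{-1/4}L_1^{1/2}L_2^{1/4}L_3^{1/2}$ for $\omega_\epsilon$ and normalized triples with $\min|\zeta_j|\sim\nu$. Divide the plane into squares of side $c_0\nu$. The smallest frequency meets $O(1)$ squares, and two squares determine the third up to $O(1)$ choices. By Cauchy-Schwarz we may therefore fix one triple of squares.

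Suppose that \eqref{sublevel} holds. Split the modulation of $f_3$ into $O(L_3/L_2)$ intervals of length $L_2$. On each piece $|\Omega-\lambda|\lesssim L_2$ for some $\lambda$, and the $\tau$-integrals are bounded by $CL_1^{1/2}\prod\|f_j(\cdot,\zeta_j)\|_{L^2_\tau}$. Summing the pieces by Cauchy-Schwarz, we get $\Lambda\lesssim\nu^{-1/4}L_1^{1/2}L_2^{3/4}(L_3/L_2)^{1/2}$.

Otherwise $|\Omega|\gtrsim\nu$, so $L_3\gtrsim\nu$. For fixed $(\tau_3,\zeta_3)$, the Hessian of $q_{\zeta_3}$ has norm $\gtrsim\nu$. Thus $(\tau_1,\zeta_1)$ lies in a set of measure $O(L_1\nu(L_2/\nu)^{1/2})$. Cauchy-Schwarz gives $\Lambda\lesssim\nu^{1/4}L_1^{1/2}L_2^{1/4}$, which suffices.

\textbf{Proof of \eqref{L}.} By \eqref{L4}, $\Lambda\lesssim(L_1L_2)^{5/12}$. We may therefore assume $L_3\le c\varrho^4$ with $c$ small.

We claim that $G:=|\Omega|+|\sv_1-\sv_2|\gtrsim\varrho^4$ on $\mathcal R_{\epsilon,\nu}$, where $\sv_j=\nabla\omega(\zeta_j)$. Put $d=(d_1,d_2)=(\zeta_1-\zeta_2)/2$. Then
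\[
\sv_1-\sv_2=-\omega''(\zeta_3)d,\qquad\Omega=\tfrac34\omega(\zeta_3)+\tfrac12(\sv_1-\sv_2)\cdot d.
\]
The second identity gives $|\xi_3||\zeta_3|^2\lesssim G$. The second component of the first gives $|\eta_3d_1+\xi_3d_2|\lesssim G$. Hence $\epsilon\lesssim|\xi_3|+|d_1|\lesssim G|\zeta_3|^{-3}$. As $|\zeta_3|\gtrsim\varrho$, the claim follows.

Now divide the plane into squares $Q$ of side $L_3$, and let $a_{j,Q}$ be the norm of $f_j$ over $\R\times Q$. On a triple of squares that contributes to $\Lambda$ we have $|\Omega|\lesssim L_3$, so one component of $\sv_1-\sv_2$ is $\gtrsim\varrho^4$ in modulus throughout. For fixed $(\tau_3,\zeta_3)$, the point $(\tau_1,\zeta_1)$ then lies in a set of measure $O(L_1L_2L_3\varrho^{-4})$. Thus
\[
\Lambda\lesssim\varrho^{-2}(L_1L_2L_3)^{1/2}\Sigma,\qquad\Sigma=\sum a_{1,Q_1}a_{2,Q_2}a_{3,Q_3},
\]
the sum being over the contributing triples. Apply \eqref{U}, with larger constants in the definition of $\mathcal R_{\epsilon,\nu}$, to the functions $\one_{|\tau-\omega|\le CL_3}\sum_Qa_{j,Q}\one_{5Q}(\zeta)$. Their norms are $O(L_3^{3/2})$ and their integral is $\gtrsim L_3^6\Sigma$. Hence $\Sigma\lesssim(\varrho L_3)^{-1/4}$, and \eqref{L} follows because $L_1,L_2\le L_3$.
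\end{proof}

\begin{proof}[Proof of Proposition \ref{short}]
We may assume $\widehat g_j\geq 0$, replace $\xi_1$ by $|\xi_1|$, and suppose that the two largest frequencies are comparable. Decompose into dyadic modulations $L_j\ge N$, the first piece containing all modulations up to $N$. We claim that each term is bounded by the product of the $L^2$ norms of the pieces times
\begin{equation}\label{dyadic}
CN_1N^{-5/4}(N/M)^{1/3}(\Lmin\Lmed)^{271/720}\Lmax^{179/360}.
\end{equation}
The pieces have norm $O(N^{-1/2}(L_j/N)^{-b}\|g_j\|_{X^b_N})$. The three exponents of the $L_j$ in \eqref{dyadic} are smaller than $b$ and add up to $5/4$. So the claim implies the proposition.

Let $M\ge2$. Rescale $(\tau,\zeta)$ by $(N^3,N)$ and decompose into the regions $\mathcal R_{\epsilon,\nu}$. There $\nu\gtrsim M/N$, and the symbol $|\xi_1|/N_1$, in the original variables, satisfies
\[
|\xi_1|/N_1\lesssim\min\{1,\varrho N/M\}\le(\varrho N/M)^{1/3}.
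\]
Indeed, if $N_1\sim N$, it is $O(\epsilon)$. If $N_1=M$ is much smaller than $N$, then either the minimum defining $\nu$ is attained at $j=1$, or $\nu\sim1$. In both cases $|\xi_1|\lesssim\varrho N$.

The geometric mean of \eqref{U} and \eqref{L} with weights $29/30$ and $1/30$ is bounded by $C\varrho^{-19/60}(\Lmin\Lmed)^{271/720}\Lmax^{179/360}$. Since $19/60<1/3$, we can sum over $\epsilon$ and $\nu$. Undoing the scaling gives \eqref{dyadic}.

Let $M=1$. Cauchy-Schwarz gives the bound $CN_1\Lmin^{1/2}$, which suffices for bounded $N$. For large $N$, apply \eqref{bil} to the low frequency factor and one other factor, chosen so that the pair contains the smallest modulation. This gives $CN_1N^{-1}(\Lmin\Lmax)^{1/2}$. A geometric mean of the two bounds is $CN_1N^{-179/180}\Lmin^{1/2}\Lmax^{179/360}$, which implies \eqref{dyadic}.
\end{proof}

\section{Long time multilinear estimates}\label{sec:long}

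We consider two kinds of \emph{blocks} of frequency $N$.
\begin{itemize}
\item A block of the first kind is a spatial translate of $Av$ with $A\in\mathcal M_N$. Its size is $[v]_N$.
\item A block of the second kind is a real $\phi\in X^b_N$ with spectrum in $\mathcal A_N$. Its size is $\|\phi\|_{X^b_N}$.
\end{itemize}
Different blocks may refer to different backgrounds, provided these obey a common bound in $L^\infty_TW^{1,\infty}$. Translations are then harmless, since the background can be translated too.

\begin{prop}\label{long}
Let $g_j$ be blocks of frequency $N_j$ and size $\sz_j$, at most one of them of the second kind. Let $W_j\in\mathcal W_{N_j}$, $N=\max N_j$, $M=\min N_j$ and $t\le T$. Then
\begin{equation}\label{tri}
\Big|\int_0^t\!\!\int\partial_x(W_1g_1)\,W_2g_2\,W_3g_3\Big|\lesssim T^{1/16}\frac{N_1}N\Big(\frac NM\Big)^{2/5}\sz_1\sz_2\sz_3.
\end{equation}
If $g_1,g_2$ are of the first kind and $N_2/N_1$ is small enough, then
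\begin{equation}\label{bilong}
\|g_1g_2\|_{L^2([0,T]\times\R^2)}\lesssim N_1^{-1}N_2^{1/2}\sz_1\sz_2.
\end{equation}
\end{prop}

From now on $\rho=N$. Let $g_j$ be a block of frequency $N_j\le N$. For $I\in\mathcal I_N$, let $I^j\in\mathcal I_{N_j}$ be the interval containing $I$, and set
\[
n_j(I,a)=\|\vartheta_{I^j}\chi_a\tilde g_j\|_{X_{N_j}^\gamma}.
\]
Here $\gamma=\beta$ for the first kind, while $\gamma=b$ and $\tilde g_j=g_j$ for the second. In both cases $n_j^2\lesssim\mu_j(I^j,a)+e_j(I^j,a)$ as in Lemma \ref{local}. For the second kind we take $\mu_j=0$ and use Lemma \ref{basic}(b). In particular,
\begin{equation}\label{nj}
\sup_{I,a}n_j^2+\sup_I\int n_j^2\,\frac{da}N\lesssim\sz_j^2.
\end{equation}

\begin{lem}\label{morawetz}
Fix $c_1>0$, and let $N$ be large and $\lambda\ge c_1N$. Let $g_1,g_2$ be blocks of frequencies $N_1,N_2\le N$. Suppose that $|\xi_+|\ge\lambda$ on the spectrum of $g_1$, and $|\xi_+|\le\frac34\lambda$ on that of $g_2$. Then
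\[
\sum_{I\in\mathcal I_N}\int n_1(I,a)^2n_2(I,a)^2\,\frac{da}N\lesssim\sz_1^2\sz_2^2.
\]
\end{lem}

\begin{proof}
Note that $N_1\sim N$. We have $n_1^2n_2^2\lesssim e_1n_2^2+\mu_1e_2+\mu_1\mu_2$. The first term is controlled by \eqref{nj} and the summability of $e_1$. For the other two it suffices to prove, for blocks of the first kind,
\begin{gather}
\sup_a\,N\int_0^T\!\!\int w_a^2g_1^2\lesssim\sz_1^2,\label{smoothing}\\
NM\iint_{|t-t'|\le4/M}\iint\Big\langle\frac{x_+-x_+'}N\Big\rangle^{-2}g_1(t,z)^2g_2(t',z')^2\,dz\,dz'dt\,dt'\lesssim\sz_1^2\sz_2^2,\label{inter}
\end{gather}
where now $M=\min(N_1,N_2)$ and $t,t'\in[0,T]$. Indeed, \eqref{smoothing} bounds $\sup_a\sum_I\mu_1(I^1,a)$, and \eqref{inter} bounds $\sum_I\int\mu_1\mu_2\frac{da}N$.

Let $W=W(t,x_+)$ belong to $\mathcal W_{N_j}$. We differentiate $\int Wg_j^2$ in time. The background contributes $\int\partial_x(WP_{\le N_j}\Psi)g_j^2=O(\sz_j^2)$, and $\mathcal L_{N_j}g_j$ contributes a flux. Therefore
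\begin{equation}\label{virial}
\Big|\int_0^T\!\!\int\Big(\partial_tW\,g_j^2-3\partial_+W\,(\partial_+g_j)^2+\partial_+^3W\,g_j^2\Big)\Big|\lesssim\sz_j^2.
\end{equation}
We also use the identity
\begin{equation}\label{ims}
\int\chi_a^2(\partial_+g)^2=\int\big(\partial_+(\chi_ag)\big)^2+\int\chi_a\,\partial_+^2\chi_a\,g^2.
\end{equation}

Let $\Xi$ be a primitive of $\chi^2$. Take $W=\Xi((x_+-a)/N)$, up to a constant factor. Since $|\xi_+|\gtrsim N$ on the spectrum of $\chi_ag_1$, \eqref{virial} and \eqref{ims} give $N\int_0^T\!\int\chi_a^2g_1^2\lesssim\sz_1^2$. This implies \eqref{smoothing} by averaging in $a$, because $\int\chi^2(x-k)\langle k\rangle^{-2}dk\gtrsim\langle x\rangle^{-2}$.

For \eqref{inter}, fix a bump function $\vartheta\ge0$ equal to $1$ on $[-4,4]$. For $k\in\R$ put
\[
\mathcal K=M\vartheta\big(M(t-t')\big)\,\Xi\Big(\frac{x_+-x_+'}N-k\Big).
\]
The weight $\int_0^T\!\int\mathcal K\,g_2^2\,dz'dt'$ belongs to $C\sz_2^2\,\mathcal W_{N_1}$, and the weight $\int_0^T\!\int\mathcal K\,g_1^2\,dz\,dt$ belongs to $C\sz_1^2\,\mathcal W_{N_2}$. Use them in \eqref{virial} for $g_1$ and $g_2$ respectively, and add the two integrals. The terms with time derivatives cancel, and so do those with third derivatives.

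Put $G=\chi\big(\frac{x_+-x'_+}N-k\big)g_1(t,z)g_2(t',z')$. We apply \eqref{ims} in $z$ and in $z'$ to the remaining terms. The two correction terms cancel, and we obtain
\[
\frac MN\Big|\iint\vartheta\big(M(t-t')\big)\Big(\|\partial_{x_+}G\|^2_{L^2(\R^4)}-\|\partial_{x'_+}G\|^2_{L^2(\R^4)}\Big)dt\,dt'\Big|\lesssim\sz_1^2\sz_2^2.
\]
On the spectrum of $G$ we have $|\xi_+|\ge\lambda-1$ and $|\xi_+'|\le\frac34\lambda+1$. So the difference in parentheses is $\gtrsim N^2\|G\|_{L^2}^2$. Averaging in $k$ as before gives \eqref{inter}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{long}]
H\"older's and Bernstein's inequalities bound the left side of \eqref{tri} by $CN_1MT^{1/2}\sz_1\sz_2\sz_3$. This suffices if $N\lesssim T^{-1/8}$. Assume from now on that $N$ is large and $N\ge T^{-1/8}$.

Using smooth even partitions of unity in $\xi_+/N$ and $\xi_-/N$, split each $g_j$ into $O(1)$ pieces on whose spectra $|\xi_\pm|$ vary by at most $c_2N$, with $c_2$ small. The pieces are constant multiples of blocks of the same kind and size. If a triple of pieces contributes, their spectra contain frequencies with $|\zeta_1+\zeta_2+\zeta_3|\le1$. By reflection, we may suppose that the largest of the six numbers $|\xi_\pm(\zeta_j)|$ is some $|\xi_+(\zeta_i)|\gtrsim N$. Then $|\xi_+(\zeta_k)|\le\frac12|\xi_+(\zeta_i)|+1$ for some $k\neq i$. So Lemma \ref{morawetz} applies to the pair $(g_i,g_k)$. Let $l$ be the third index.

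We have $\int\chi_a^3\frac{da}N=1$ and $\int\chi_a^2\partial_x\chi_a\,da=0$. Hence the integral in \eqref{tri} equals
\[
\sum_{I\in\mathcal I_N}\int\frac{da}N\int_{\R^3}\partial_xG_1\,G_2\,G_3,\qquad G_j=\one_{I\cap[0,t]}W_j\chi_a\tilde g_j.
\]
The spectrum of $G_j$ lies in $\widetilde{\mathcal A}_{N_j}$, and Lemma \ref{basic} gives $\|G_j\|_{X^b_N}\lesssim(N/N_j)^{1/400}n_j(I,a)$. At most $1+NT$ intervals $I$ contribute. By Proposition \ref{short}, Cauchy-Schwarz, Lemma \ref{morawetz} and \eqref{nj}, the integral is at most a constant times
\[
\frac{N_1}{N^{3/2}}\Big(\frac NM\Big)^{2/5}\Big(\sum_I\int n_i^2n_k^2\frac{da}N\Big)^{1/2}\Big(\sum_I\int n_l^2\frac{da}N\Big)^{1/2}
\lesssim\frac{N_1}N\Big(\frac NM\Big)^{2/5}\Big(T+\frac1N\Big)^{1/2}\sz_1\sz_2\sz_3.
\]
This proves \eqref{tri}.

For \eqref{bilong}, take $N=N_1$ and split $g_1$ into two pieces, with $|\xi_+|\gtrsim N$ and $|\xi_-|\gtrsim N$ respectively. By reflection it suffices to treat the first. Since $\beta>1/2$, \eqref{bil} gives
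\[
\|\chi_a^2\tilde g_1\tilde g_2\|_{L^2(I\times\R^2)}\lesssim N_1^{-1}N_2^{1/2}n_1(I,a)n_2(I,a).
\]
Square, integrate in $a$, sum over $I$, and apply Lemma \ref{morawetz}.
\end{proof}

\section{Energy estimates}\label{sec:energy}

We treat solutions and differences of solutions together, through the equation
\begin{equation}\label{lin}
\partial_tv+\partial_x\Delta v+\partial_x\big((\Psi+V)v\big)=G.
\end{equation}
Here $V=\frac12u$ or $V=\frac12(u+u')$, with $u,u'\in C([0,T],L^2)\cap S^0(T)$. Accordingly, $[V]_N$ stands for $[u]_N$ or $[u]_N+[u']_N$, each computed with its own background. Put $R=1+\sup_N[V]_N$ and $\pi_N=N\|\widetilde P_N\Psi\|_{L^\infty_TL^\infty}$.

\begin{prop}\label{energy}
Let $v\in C([0,T],L^2)$ solve \eqref{lin} with $G\in L^2_TH^{-1}$, and set
\[
d_N=\|\widetilde P_Nv(0)\|_{L^2}+\|\widetilde P_NG\|_{L^2_TL^2}+T^{1/2}\pi_N\|P_{\ll N}v\|_{L^\infty_TL^2}.
\]
Then
\begin{equation}\label{main}
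\begin{aligned}
{}[v]_N\lesssim d_N&+T^{1/32}R\sum_{K\ge N/C_0}\Big(\frac NK\Big)^{3/5}[v]_K\\
&+T^{1/32}\sum_{K\sim N}[V]_K\sum_{M\ll N}\min\Big\{\Big(\frac NM\Big)^{2/5},M^{1/2}\Big\}[v]_M.
\end{aligned}
\end{equation}
If $V=v/2$, the second line can be omitted.
\end{prop}

\begin{proof}
Let $A\in\mathcal M_N$ and $g=Av$. Write $v_K=P_Kv$ and $V_K=P_KV$. Then
\[
\mathcal L_Ng=AG+\mathcal Cv-A\partial_x(Vv),\qquad\mathcal C=(P_{\le N}\Psi)\partial_xA-A\partial_x\Psi,
\]
where $\Psi$ acts by multiplication. Let $\mathcal E$ be the right side of \eqref{main}. We show that the $Y_N$ norm in \eqref{norm} is $O(\mathcal E)$ and that the flux is $O([v]_N\mathcal E)$. The $L^2$ identity for $g$ then gives $\|g\|^2_{L^\infty_TL^2}\lesssim\mathcal E^2+[v]_N\mathcal E$. Since $[v]_N$ is finite, taking the supremum over $A$ finishes the proof.

\textbf{Step 1: linear terms.} We have $\mathcal CP_{\ll N}v=-A\partial_x(\widetilde P_N\Psi\,P_{\ll N}v)$, whose $L^2$ norm is $O(\pi_N\|P_{\ll N}v\|_{L^2})$. For $K>N/C_0$ we have $\|\mathcal Cv_K\|_{L^2}\lesssim(N/K)\|v_K\|_{L^2}$. When $K\sim N$, this follows from the Lipschitz bound on $\Psi$ and the formula
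\begin{equation}\label{comm}
[A,\Psi]f(z)=-\int\!\!\int_0^1k_A(h)\,h\cdot\nabla\Psi(z-\theta h)\,f(z-h)\,d\theta\,dh.
\end{equation}
For larger $K$, only $\widetilde P_K\Psi=O(1/K)$ contributes. Thus $\|AG+\mathcal Cv\|_{L^2_TL^2}\lesssim\mathcal E$, which suffices for both bounds.

It remains to estimate
\[
A\partial_x(Vv)=\sum_{M\ll N}A\partial_x(V_M\widetilde P_Nv)+\sum_{M\ll N}A\partial_x(\widetilde P_NV\,v_M)+\sum_{K,K'>N/C_0}A\partial_x(V_Kv_{K'}).
\]
For the $Y_N$ norm we test against a real $\phi\in X_N^b$, and $A^*\phi$ is a block of the second kind. For the flux we test against $Wg$, and write $A^*$ as an average of translations.

\textbf{Step 2: the third sum.} Only $K\sim K'$ contributes. By \eqref{tri}, with the derivative on the test function, each term contributes $O(T^{1/16}(N/K)^{3/5}[V]_K[v]_{K'})$ to the $Y_N$ norm. Its contribution to the flux has the same bound multiplied by $[v]_N$.

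\textbf{Step 3: the first sum.} Let $K\sim N$. By \eqref{tri} and \eqref{bilong},
\begin{equation}\label{Ybound}
\begin{aligned}
\|\one_{[0,T]}A\partial_x(V_Mv_K)\|_{Y_N}&\lesssim\min\big\{T^{1/16}(N/M)^{2/5},(M/N)^{1/2}\big\}[V]_M[v]_K\\
&\le T^{1/32}(M/N)^{1/20}[V]_M[v]_K,
\end{aligned}
\end{equation}
which is summable in $M$. For the flux, write
\[
A\partial_x(V_M\widetilde P_Nv)=V_M\partial_xg+A(\partial_xV_M\,\widetilde P_Nv)+[A,V_M]\partial_x\widetilde P_Nv.
\]
The first term gives $-\frac12\iint\partial_xV_M\,Wg^2-\frac12\iint\partial_xW\,V_Mg^2$. The last integral is $O(T\frac MN[V]_M[v]_N^2)$ by Bernstein's inequality. In the other integral, and in the second term, the derivative falls on $V_M$, so \eqref{tri} gains a factor $M/N$. For the third term we use \eqref{comm} with $V_M$ in place of $\Psi$. The kernel gives a factor $1/N$, and $\nabla V_M$ is a block of size $O(M[V]_M)$. Hence, by \eqref{tri}, the flux is bounded by
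\[
CT^{1/16}(M/N)^{3/5}[V]_M[v]_N\sum_{K\sim N}[v]_K,
\]
which is again summable in $M$.

\textbf{Step 4: the second sum.} If $V=v/2$, it coincides with the first. In general, its $Y_N$ norm obeys \eqref{Ybound} with $V$ and $v$ exchanged. The flux of $A\partial_x(V_Kv_M)$ is at most $[v]_N[V]_K[v]_M$ times $CT^{1/16}(N/M)^{2/5}$, by \eqref{tri}. By \eqref{bilong}, it is also at most the same product times $CT^{1/2}M^{1/2}$. This gives the second line of \eqref{main}.
\end{proof}

\section{Local well-posedness}\label{sec:lwp}

In this section $\Psi$ and $F$ are treated as independent data satisfying \eqref{B}.

\subsection{A priori estimates for smooth solutions}
Call the data \emph{smooth} if $u_0\in H^l$, $\Psi\in L^\infty([0,1],W^{l,\infty})$ and $F\in L^2([0,1],H^l)$ for all $l$. The classical energy method then gives a unique local solution in $C_tH^\infty$, which persists as long as its $H^3$ norm stays bounded. It satisfies
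\begin{equation}\label{mass}
\frac d{dt}\|u\|_{L^2}^2=-\int\partial_x\Psi\,u^2+2\int Fu,
\end{equation}
so $\|u(t)\|_{L^2}\le C(B)$ for $t\le1$.

\begin{prop}\label{apriori}
For smooth data the solution exists on $[0,1]$. For each $k\ge0$ there is $T=T(k,r,B)$ such that $\|u\|_{S^0(T)}\le C(r,B)$ and
\begin{equation}\label{envelope}
\big\|\varpi_N[u]_N\big\|_{\ell^2}\le C(r,B)\Big\|\varpi_N\big(\|\widetilde P_Nu_0\|_{L^2}+\|\widetilde P_NF\|_{L^2_TL^2}+\pi_N\big)\Big\|_{\ell^2}
\end{equation}
for every positive sequence with $\varpi_N\le\varpi_{2N}\le2^k\varpi_N$.
\end{prop}

\begin{proof}
On any interval of existence, Proposition \ref{energy} with $V=u/2$ and Schur's test give
\[
\|\varpi_N[u]_N\|_{\ell^2}\le C\|\varpi_Nd_N\|_{\ell^2}+C_kT^{1/32}\big(1+\|u\|_{S^0(T)}\big)\|\varpi_N[u]_N\|_{\ell^2}.
\]
All terms are finite, since $Au$ and $\mathcal L_NAu$ decay rapidly in $N$, in $C_TL^2$ and $L^2_TL^2$ respectively, uniformly in $A\in\mathcal M_N$. For the same reason $\|u\|_{S^0(T)}$ is continuous in $T$, and its limit as $T\to0$ is $O(\|u_0\|_{L^2})$.

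Take $\varpi_N=1$. Since $\pi_N\lesssim BN^{1-r}$, we have $\|d_N\|_{\ell^2}\le C(r,B)$. A continuity argument bounds $\|u\|_{S^0(T)}$ for $T$ small. Decreasing $T$ in terms of $k$, we absorb the last term above and obtain \eqref{envelope}. The choice $\varpi_N=N^3$ bounds the $H^3$ norm over a time step that depends only on $r$ and $B$. By \eqref{mass} this step can be repeated up to time $1$.
\end{proof}

\subsection{Bounds for the difference of two solutions and uniqueness}
Let $v\in C([0,T],L^2)\cap S^{-1/2}(T)$ solve \eqref{lin}. Multiply \eqref{main} by $N^{-1/2}$. The last term of $d_N$ and the two sums are then bounded by
\[
CT^{1/32}R\sum_K\min\{K/N,N/K\}^{1/10}K^{-1/2}[v]_K.
\]
If $T$ is small in terms of $R$ and $B$, Schur's test gives
\begin{equation}\label{diff}
\|v\|_{S^{-1/2}(T)}\lesssim\|v(0)\|_{H^{-1/2}}+\|G\|_{L^2_TH^{-1/2}}.
\end{equation}

Now let $u,u'\in C([0,T],L^2)\cap S^0(T)$ solve \eqref{eq}. Then $v=u-u'$ solves \eqref{lin} with $V=\frac12(u+u')$ and $G=0$, and it belongs to $S^{-1/2}(T)$ by \eqref{crude}. We apply \eqref{diff} on consecutive short subintervals. This proves uniqueness. It also proves \eqref{weaklip} for the solutions constructed below.

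\subsection{Existence}
We regularize in the manner of Bona and Smith \cite{BS}. For dyadic $n$, let $u_n$ be the solution with smooth data $P_{\le n}u_0$, $\Psi_n=P_{\le n}\Psi$ and $F_n=P_{\le n}F$. Take $T$ from Proposition \ref{apriori} with $k=s+1$, small enough for \eqref{diff}. The choices $\varpi_N=N^s$ and $\varpi_N=N$ give
\[
\sup_n\|u_n\|_{S^s(T)}<\infty,\qquad\|u_n\|_{L^\infty_TH^1}\lesssim n.
\]
Next take $\varpi_N=N^s\min\{1,N/N_*\}$. Since $r>s+1$, dominated convergence yields
\begin{equation}\label{tails}
\lim_{N_*\to\infty}\ \sup_n\|P_{>N_*}u_n\|_{L^\infty_TH^s}=0,
\end{equation}
uniformly for $u_0$ in a compact subset of $H^s$.

For $n'>n$, the difference $u_{n'}-u_n$ solves \eqref{lin} with background $\Psi_{n'}$, with $V=\frac12(u_n+u_{n'})$, and with
\[
G=F_{n'}-F_n-\partial_x\big((\Psi_{n'}-\Psi_n)u_n\big).
\]
The product $(\Psi_{n'}-\Psi_n)u_n$ is $O(1/n)$ in $L^2$ and $O(1)$ in $H^1$, hence $O(n^{-1/2})$ in $H^{1/2}$. By \eqref{diff}, $(u_n)$ is a Cauchy sequence in $C([0,T],H^{-1/2})$. By \eqref{tails}, it converges in $C([0,T],H^s)$, and the limit $u$ solves \eqref{eq}.

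For each $A\in\mathcal M_N$, the equation shows that $\mathcal L_NAu_n$, computed with $\Psi_n$, converges to $\mathcal L_NAu$ in $L^2_TL^2$. Hence $[u]_N\le\liminf[u_n]_N$. So $u\in S^s(T)$, and $\|u\|_{S^0(T)}\le C(r,B)$.

\subsection{Continuity of the flow map}
The bound \eqref{tails} passes to the limit $u$. Together with \eqref{weaklip}, it shows that convergence of the data in $H^s$ implies convergence of the solutions in $C([0,T],H^s)$.

Let $s>1/2$, and let $v=u_n-u_n'$ be the difference of the approximations for two initial data. Since $\sum_MM^{1/2}[v]_M\lesssim\|v\|_{S^s}$ and $(N^s\pi_N)\in\ell^2$, \eqref{main} gives, on any interval of length $T'$,
\[
\|v\|_{S^s}\lesssim\|v(0)\|_{H^s}+(T')^{1/32}\big(1+\|u_n\|_{S^s}+\|u_n'\|_{S^s}\big)\|v\|_{S^s}.
\]
Here $v(0)$ is the value at the left endpoint. We absorb the last term on short intervals, iterate, and let $n\to\infty$. This gives the Lipschitz bound and completes the proof of Theorem \ref{LWP}.\qed

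\section{Global well-posedness}\label{sec:gwp}

\begin{proof}[Proof of Theorem \ref{GWP}]
The integrated form of \eqref{mass} passes to the limit $n\to\infty$. Gr\"onwall's inequality gives
\[
\|u(t)\|_{L^2}\le\big(\|u_0\|_{L^2}+\|F\|_{L^1([0,t],L^2)}\big)\exp\Big(\tfrac12\|\partial_x\Psi\|_{L^1([0,t],L^\infty)}\Big).
\]
The time in Theorem \ref{LWP} depends on $u_0$ only through its $L^2$ norm. Hence any bounded interval is covered by finitely many applications of that theorem.
\end{proof}

\section{Failure of uniform continuity}\label{sec:ill}

\subsection{The background}
For $0<\eta_0\leq\sqrt3$, let $\zeta_0=(1,\eta_0)$ and $\bn=\nabla\omega(\zeta_0)/|\nabla\omega(\zeta_0)|^2$. Let $\bm=(m_1,m_2)$ be the unit vector along $(-2\eta_0,3+\eta_0^2)$, so that $\bm\perp\bn$. The map $\eta_0\mapsto\bm$ is injective, and we denote its value at $\sqrt3$ by $\bm_\infty$. For $\eta_0<\sqrt3$ define $h>0$ by
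\[
h^2=\tfrac12\omega''(\zeta_0)(\bm,\bm)=\frac{3(1+\eta_0^2)(3-\eta_0^2)}{|\nabla\omega(\zeta_0)|^2}.
\]
The operator $H=-h^2\partial_Y^2-Q_c$ has a simple isolated lowest eigenvalue $E$, with a real, even, normalized Schwartz eigenfunction $\varphi$. As $\eta_0\uparrow\sqrt3$ with $c$ fixed, $h\to0$ and $E\to-3c$. Since $\int(3c-Q_c)\varphi^2\le E+3c$, it follows that $\varphi^2\rightharpoonup\delta_0$.

Point evaluation is unbounded on $H^{1/2}(\R)$. So there are real $k_j\in C_c^\infty(\R)$ with $k_j(0)=1$ and $\|k_j\|_{H^{1/2}}\le1/j$. Put $\theta_0=1$. For $j\ge1$, choose first $c_j>0$ and then $\eta_0=\eta_j<\sqrt3$ so that, with $\theta_j=|\bm_j-\bm_\infty|$,
\[
c_j^{3/4}\le4^{-j}\theta_{j-1}^{1/2},\qquad\theta_j\le\tfrac12\theta_{j-1},\qquad\Big|\int k_j\varphi_j^2-1\Big|\le\tfrac14.
\]
Let $\Psi_j$ be the soliton \eqref{soliton} with parameters $c_j,\bm_j$, and let $\Psi=\sum_j\Psi_j$. Then $\Psi$ is bounded with all its derivatives, and $F=-\sum_{i<j}\partial_x(\Psi_i\Psi_j)$. For $i<j$ we have $|\det(\bm_i,\bm_j)|\gtrsim\theta_{j-1}$, so that
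\[
\|\Psi_i\Psi_j\|_{H^l}\le C_l(c_ic_j)^{3/4}\theta_{j-1}^{-1/2}\le C_l4^{-j}
\]
at all times. Hence $F\in L^\infty(\R,H^l)$ for all $l$.

\subsection{Approximate solutions near one soliton}
Fix $j$ and drop it from the parameters. Below, $O(\cdot)$ refers to $N\to\infty$ with constants depending on $j$, while $\lesssim$ is uniform in $j$. Let $t\in[0,1]$ and
\[
X=N^{-2}\bn\cdot z,\qquad Y=\bm\cdot z-cm_1t,\qquad\Theta=N\zeta_0\cdot z+N^3\omega(\zeta_0)t.
\]
The norm of a function of $(X,Y)$ in $L^2(dz)$ is comparable to $N$ times its norm in $L^2(dXdY)$.

Set $\mathcal Bf=m_1\partial_Y(\partial_Y^2f-cf+Q_cf)$. Energy estimates and interpolation show that $e^{-t\mathcal B}$ is bounded on each $H^l(\R)$, $l\ge0$, uniformly in $j$ and $|t|\le4$. Fix $\psi\in C_c^\infty((-3,3))$ equal to $1$ on $[-2,2]$, and define
\[
\ell(t,X,\cdot)=\psi(X)e^{-(t+X)\mathcal B}k,\qquad\kappa(X)=\int\varphi^2\,e^{-X\mathcal B}k\,dY.
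\]
Then $\partial_t\ell+\mathcal B\ell=0$. Choose a real $\alpha_0\in C_c^\infty((-1,1))$ with $\|\alpha_0\|_{L^2}=1$, supported where $\frac12\le\kappa\le2$. For $\iota\in\{0,1\}$ let
\[
\alpha(t,X)=\alpha_0(X+t)\,e^{-i\iota t\kappa(X+t)}.
\]

Expand $\omega(N\zeta_0+D)$, using $\bm\cdot\nabla\omega(\zeta_0)=0$ and $\bn\cdot\nabla\omega(\zeta_0)=1$. For a smooth amplitude $a(t,X,Y)$ this gives
\[
e^{-i\Theta}\big(\partial_t+\partial_x\Delta+\partial_x(\Psi_j+\iota N^{-1}\ell)\big)(e^{i\Theta}a)=-iNHa+(\partial_t-\partial_X+\mathcal B+i\iota\ell)a+O(N^{-1}).
\]
The error is measured in $L^2(dXdY)$ and involves no time derivative of $a$.

The function $(\partial_t-\partial_X+\mathcal B+i\iota\ell)(\alpha\varphi)$ is orthogonal to $\varphi$ in $L^2_Y$. Indeed, $\int\varphi\mathcal B\varphi=0$ by parity, and $\int\ell\varphi^2\,dY=\kappa(X+t)$ on the support of $\alpha$. So this function equals $i(H-E)a_1$ for some smooth $a_1$, compactly supported in $X$ and with values in $H^\infty_Y$. For
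\[
a=e^{iNEt}(\alpha\varphi+N^{-1}a_1)
\]
the right side of the expansion is therefore $O(N^{-1})$. Given $0\le\delta\le1$, define
\[
u_{\rm app}=\frac\iota N\ell+\frac\delta N\re(e^{i\Theta}a)+\frac{\delta^2}{12\,\omega(\zeta_0)N^4}\re(e^{2i\Theta}a^2).
\]
Since $(\partial_t+\partial_x\Delta)e^{2i\Theta}=-6iN^3\omega(\zeta_0)e^{2i\Theta}$, the last term cancels the leading second harmonic $\frac12\delta^2N^{-1}\re(ie^{2i\Theta}a^2)$ of the nonlinearity. Every remaining term is $O(N^{-2})$ in $L^2(dXdY)$. Thus $u_{\rm app}$ solves \eqref{eq} with background $\Psi_j$, up to an error $O(N^{-1})$ in $L^\infty_tL^2(dz)$. Moreover $\|\partial_xu_{\rm app}\|_{L^\infty}=O(1)$.

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{ILL}]
By Theorem \ref{GWP}, $\Phi_t(0)\in C([0,1],H^\infty)$. The function $\Psi^*=\Psi+\Phi_t(0)$ solves \eqref{zk}, and $\Phi_t(u_0)-\Phi_t(0)$ solves \eqref{eq} with background $\Psi^*$ and no forcing.

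As $\lambda\to\infty$, the translates $\Psi^*(t,z+\lambda\bn)$ and their gradients converge boundedly and pointwise to $\Psi_j$ and $\nabla\Psi_j$. Given $N$ and $\delta$, we move the origin far enough along $\R\bn$. By dominated convergence, replacing $\Psi_j$ by $\Psi^*$ then changes the error of $u_{\rm app}$ by at most $N^{-1}$ in $L^2([0,1]\times\R^2)$. We arrange this for $\iota=0,1$ and for both amplitudes $0$ and $\delta$. Set
\[
f=\delta N^{-1}\alpha_0\varphi\cos(N\zeta_0\cdot z)\big|_{t=0},\qquad g=N^{-1}\ell\big|_{t=0}.
\]
The $L^2$ energy estimate for the difference between an exact solution and $u_{\rm app}$ involves only $\|\partial_x(\Psi^*+u_{\rm app})\|_{L^\infty}=O(1)$. It gives, for $\iota,\iota'\in\{0,1\}$,
\[
\Phi_t(\iota'f+\iota g)-\Phi_t(0)=\frac\iota N\ell+\frac{\iota'\delta}N\re\big(e^{i\Theta+iNEt}\alpha\varphi\big)+O_{L^2}(N^{-1}).
\]
Consequently
\begin{align*}
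D_1&:=\Phi_t(f+g)-\Phi_t(f)=\delta p_N+N^{-1}\ell+O_{L^2}(N^{-1}),\\
D_2&:=\Phi_t(f+g)-\Phi_t(f)-\Phi_t(g)+\Phi_t(0)=\delta p_N+O_{L^2}(N^{-1}),
\end{align*}
where $p_N=N^{-1}\re\big(e^{i\Theta+iNEt}\alpha_0(X+t)(e^{-it\kappa(X+t)}-1)\varphi\big)$.

Fix $t\in(0,1]$ and $s\le1/2$. For $N$ large in terms of $j$, and for $\sigma\in\{0,-1,-s\}$,
\[
\|f\|_{H^s}\lesssim\delta N^s,\qquad\|g\|_{H^s}\le\|g\|_{H^{1/2}}\lesssim1/j,\qquad\|p_N\|_{H^\sigma}\sim tN^\sigma.
\]
Also $\int N^{-1}\ell\,p_N\,dz=O(N^{-1})$, because $\|N^{-1}\ell\|_{H^1}=O(1)$. Take $\delta=\delta_0\min\{1,N^{-s}\}$ with $\delta_0>0$ small and fixed, so that $\delta N\to\infty$. Testing $D_1$ and $D_2$ against $p_N$, we obtain for large $N$
\[
\|D_1\|_{H^s}\gtrsim t\delta N^s,\qquad\|D_2\|_{H^s}\gtrsim t\delta N^s.
\]

If $0\le s\le1/2$, then $\delta N^s=\delta_0$. The data $f$ and $f+g$ have norm $\lesssim\delta_0+1/j$ and are at distance $\lesssim1/j$, while their images are at distance $\gtrsim t\delta_0$. Letting $j\to\infty$ proves (1).

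If $\Phi_t$ had a $C^2$ extension near the origin, then for $\delta_0$ small and $j$ large we would have $\|D_2\|_{H^s}\le C\|f\|_{H^s}\|g\|_{H^s}\lesssim\delta N^s/j$. This contradicts the lower bound when $j$ is large, which proves (2).
\end{proof}

\end{document}
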